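\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
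\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ch}{\operatorname{CH}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Hdg}{\mathrm{Hdg}}

\begin{document}
\title[The image of the regulator for coverings]{The image of the regulator for cyclic coverings of $\P^1\times\P^1$ and products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the image of the regulator, modulo Hodge classes, on the higher Chow groups of a product of branched coverings of $\P^1$, provided that the branch points satisfy few algebraic relations compared with the scrollar invariants. On $\ch^p(X,1)$ the image is generated by cycles lying over the diagonals, and on $\ch^p(X,q)$ with $q\ge2$ it is zero. This gives the exact rank of the transcendental regulator for very general cyclic coverings of $\P^1\times\P^1$ branched along many fibers. For the square of a very general member of any family of hyperelliptic curves of genus $g$ with at least $g+2$ moduli, the rank is exactly $2g+1$, and the bound $g+2$ is optimal.
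\end{abstract}

\maketitle

\section{Introduction}
The higher Chow groups $\ch^p(X,q)$ of Bloch \cite{Bloch} are well understood for $p=1$. The first difficult case with $q>0$ is the group $\ch^2(X,1)$ of a smooth projective surface, or rather its \emph{indecomposable part} $\ch^2(X,1)_{\ind}$, the quotient by the image of $\mathrm{Pic}(X)\otimes\C^\times$. The main tool for studying it is the \emph{transcendental regulator map}
\[
r\colon \ch^2(X,1)_{\ind}\longrightarrow H^{2,0}(X)^\vee/H_2(X,\Q).
\]

Explicit constructions give lower bounds for the rank of the image of $r$ (e.g., \cite{MS}, \cite{Collino}, \cite{CDKL}, \cite{Sato}). In particular, Nemoto and Sato \cite{NS1}, \cite{NS2} obtained arbitrarily large lower bounds for cyclic coverings of $\P^1\times\P^1$, using cycles which lie over the diagonal. In the opposite direction, there are vanishing theorems for very general surfaces of degree $\ge5$ in $\P^3$ and for very general products of curves (\cite{MS}, \cite{CL}). When the image is non-zero, neither kind of result says whether the known cycles generate it, or even whether its rank is finite. The rank can be infinite, as for a very general abelian surface \cite{Collino}.

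In this paper, we show that the cycles over the diagonal give the whole image as soon as there are enough branch points. Let $N\ge2$, and let $A_i,B_i\in\Z/N\Z$ $(1\le i\le m)$ satisfy $\sum A_i=\sum B_i=0$. For distinct $a_1,\dots,a_m\in\C$, let $S\to\P^1\times\P^1$ be a smooth projective model of
\begin{equation}\label{eq:S}
z^N=\prod_{i=1}^m(x-a_i)^{A_i}(y-a_i)^{B_i}.
\end{equation}
Zero exponents are allowed, so the two factors may share any subset of their branch points. For a divisor $d>1$ of $N$, put
\[
R_d=\{i\mid A_i+B_i\not\equiv0 \bmod d\},\qquad
Q_d=\{i\mid A_i\equiv-B_i\not\equiv0\bmod d\},
\]
\[
m_d=\begin{cases}|Q_d|-1&(R_d=\emptyset),\\ |Q_d|&(|R_d|=2),\\ 0&(|R_d|\ge3).\end{cases}
\]
The case $|R_d|=1$ does not occur.

\begin{thm}[Theorem \ref{thm:cyclic}]\label{intro:cyclic}
Suppose that at least $38$ of the $A_i$ and at least $38$ of the $B_i$ are prime to $N$. For very general $(a_1,\dots,a_m)$, the image of $r$ is generated by cycles supported over the diagonal, and
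\[
\operatorname{rank}\, r\bigl(\ch^2(S,1)\bigr)=\sum_{d\mid N,\ d>1}m_d\cdot\varphi(d),
\]
where $\varphi$ is Euler's function.
\end{thm}

The surfaces of \cite{NS2} are given by
\begin{equation}\label{eq:NS}
z^N=(x-\lambda_1)^A(y-\lambda_2)^{N-A}\prod_{j=1}^h(x-a_j)^A(y-a_j)^{N-A},\qquad \gcd(A,N)=1,
\end{equation}
and the lower bound proved there is $h\cdot\varphi(N)$.

\begin{cor}\label{intro:NS}
For $h\ge18$ and very general $(\lambda_1,\lambda_2,a_1,\dots,a_h)$, the image of $r$ for the surface \eqref{eq:NS} has rank exactly
\[
(h+1)(N-1)+1-\gcd(N,h+1).
\]
\end{cor}

These statements are special cases of a theorem in which the monodromy, the dimension and the type $(p,q)$ are arbitrary, and the branch points may be special. Let $D\subset\P^1$ be a set of $m\ge3$ points. Define
\[
c(D)=m-3-\operatorname{tr.deg}\Q(\text{cross ratios of }D).
\]
For a connected covering $f\colon C\to\P^1$ of degree $\ge2$, write $f_*\sO_C\simeq\sO\oplus\bigoplus_j\sO(-e_j)$, and let $e(f)$ be the smallest of the scrollar invariants $e_j$.

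Let $f_i\colon C_i\to\P^1$ $(1\le i\le n)$ be such coverings, unramified outside $D$. Put $X=C_1\times\dots\times C_n$. The correspondence $\ve=\bigotimes_i(1-f_i^*f_{i*}/\deg f_i)$ is a projector onto $H^1(C_1)\otimes\dots\otimes H^1(C_n)$. If $n=2b$, let $Z\subset X$ be the inverse image of the set of points of $(\P^1)^n$ whose coordinates can be grouped into $b$ equal pairs. For instance, $Z=C_1\times_{\P^1}C_2$ if $n=2$. Let $\Lambda(Z)$ be the space of cycles $\sum(Z_j,g_j)$ on the components of $Z$, modulo those with constant $g_j$. It has finite dimension over $\Q$. Finally, let $\reg_0$ be the Beilinson regulator modulo the complex span of the Hodge classes (Definition \ref{dfn:reg}). The map $r$ factors through $\reg_0$.

\begin{thm}\label{intro:main}
Let $q\ge1$ and $n=2p-q-1\ge1$. Suppose that $e(f_i)\ge c(D)+n+2$ for all $i$.
\begin{enumerate}
\item If $q\ge2$, then $\reg_0$ vanishes on $\ve\ch^p(X,q)$.
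\item If $q=1$, then $\reg_0(\ve\ch^p(X,1))=\reg_0(\ve\Lambda(Z))$, and $\ve\Lambda(Z)\to\ch^p(X,1)_{\ind}$ is injective.
\end{enumerate}
Moreover, let $D$ be a very general point of an irreducible subvariety of $M_{0,m}$ of codimension $c$, and suppose that $q=1$ and $e(f_i)\ge c+n+2$ for all $i$. Then $r$ induces an isomorphism
\[
\ve\Lambda(Z)\xrightarrow{\ \sim\ }r\bigl(\ve\ch^p(X,1)\bigr).
\]
\end{thm}

The numerical hypothesis cannot be weakened for surfaces. This is seen from hyperelliptic curves, for which $e(f)=g+1$.

\begin{thm}[Theorems \ref{thm:hyp} and \ref{thm:sharp}]\label{intro:hyp}
Let $C$ be a hyperelliptic curve of genus $g\ge2$.
\begin{enumerate}
\item If the field of moduli of $C$ has transcendence degree $\ge g+2$, then $r(\ch^2(C\times C,1))$ is spanned by the images of $2g+1$ explicit cycles. If $C$ is a very general member of an irreducible family with at least $g+2$ moduli, the rank is exactly $2g+1$.
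\item For every $g\ge2$, there is a family with $g+1$ moduli for whose very general member the rank is at least $2g+2$.
\end{enumerate}
\end{thm}

The cycles in (i) are the analogues on $C\times C$ of Collino's cycles on the Jacobian \cite{Collino}. The span of the cohomology classes of Collino's cycles was studied by Luo and Watanabe \cite{LW}. What is new in (i) is that nothing else occurs.

The difficulty in proving an upper bound is that a cycle on $X$ extends only over some variety $T$ dominating the parameter space, and we have no control over the ramification of $T$. So we need a statement about the total space $\cX\to T$ which holds for every such $T$. We prove that the $\ve$-part of $H^n(\cX\setminus\cZ)$ is zero and that the $\ve$-part of $H^{n+1}(\cX\setminus\cZ,\Q(p))$ contains no Hodge classes, where $\cZ$ is the relative version of $Z$.

The strategy of deducing such statements from the vanishing of coherent cohomology is due to Nori \cite{Nori}; see also \cite{GMS} and \cite{MS}. The use of Koszul complexes to treat subfamilies of positive codimension goes back to Green \cite{Green}. In our situation, the required vanishing has a simple source. The sheaf of logarithmic $1$-forms on $(\P^1)^n\times M_{0,m}$, taken in the sense of K.~Saito \cite{Saito} and without blowing up the diagonals, is a direct sum of copies of $\sO(1,\dots,1)$. The argument proves the lower bound together with the upper bound, and needs no Picard--Fuchs equation.

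Finally, we state what is not covered. The two-parameter family of \cite{NS1} has too few branch points for our hypothesis. The lower bound of \cite{NS2} holds for arbitrary fixed $a_j$, whereas Corollary \ref{intro:NS} needs general $a_j$. Branch loci defined over $\overline{\Q}$ are outside our range, and we say nothing about the kernel of the regulator.

\subsection{Outline of the paper}
Section \ref{sec:prelim} collects facts on higher Chow cycles and regulators. Section \ref{sec:family} introduces families of coverings and their logarithmic forms. The vanishing theorem is proved in Section \ref{sec:vanish}, and it is applied to Galois coverings in Section \ref{sec:reg}. In Section \ref{sec:main}, we deduce the results stated above.

\subsection{Notations}
Varieties are defined over $\C$, and higher Chow groups have rational coefficients. A \emph{Hodge class} in $H^j(Y,\Q(p))$ is a class lying in $F^pH^j(Y,\C)$, and similarly for cohomology with supports. A \emph{very general} point is a point outside a countable union of locally closed analytic subsets of positive codimension. We write $M=M_{0,m}$ for the moduli space of $m$ distinct points on $\P^1$, and $\langle\alpha\rangle$ for the fractional part of $\alpha$.

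\section{Preliminaries}\label{sec:prelim}
\subsection{Higher Chow cycles with supports}
Let $Y$ be a smooth variety and $Z\subset Y$ a closed subset of pure codimension $b$, with components $Z_j$. Put
\[
K(Z)=\ker\Bigl(\bigoplus_j\C(Z_j)^\times\otimes\Q\xrightarrow{\ \dv\ }\bigoplus_{y\in Y^{(b+1)}}\Q\Bigr).
\]
By localization, $K(Z)$ is the motivic cohomology with supports $H^{2b+1}_{\mathcal M,Z}(Y,\Q(b+1))$. Hence it maps to $\ch^{b+1}(Y,1)$, and it can be pulled back to any smooth variety on which the inverse image of $Z$ has pure codimension $b$. We define $\Lambda(Z)=K(Z)/\bigoplus_j\C^\times\otimes\Q$. It maps to
\[
\ch^{b+1}(Y,1)_{\ind}=\operatorname{Coker}\bigl(\ch^b(Y)\otimes\C^\times\to\ch^{b+1}(Y,1)\bigr).
\]
The following lemma is well known.

\begin{lem}\label{lem:support}
The cycle class identifies $\Lambda(Z)$ with the space of Hodge classes in $H^{2b+1}_Z(Y,\Q(b+1))$.
\end{lem}
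\begin{proof}
Let $Z^\circ$ be the smooth locus of $Z$. By purity, we have an exact sequence of mixed Hodge structures
\[
0\to H_Z^{2b+1}(Y,\Q(b+1))\to H^1(Z^\circ,\Q(1))\to\bigoplus_{y}\Q,
\]
where $y$ runs over the components of $Z\setminus Z^\circ$ of codimension $b+1$ in $Y$. The map $d\log$ identifies $\sO(Z^\circ)^\times\otimes\Q$, modulo locally constant functions, with the Hodge classes in $H^1(Z^\circ,\Q(1))$ (see \cite[\S2]{EV}). On these classes the last arrow is the divisor map.
\end{proof}

\subsection{The regulator map}
Let $q\ge1$ and $n=2p-q-1$. For a smooth variety $Y$, the regulator maps $\ch^p(Y,q)$ to the Deligne--Beilinson cohomology, which fits into the functorial exact sequence
\begin{multline}\label{eq:DB}
0\to\frac{H^n(Y,\C)}{F^p+H^n(Y,\Q(p))}\to H^{n+1}_{\mathcal D}(Y,\Q(p))\\
\to H^{n+1}(Y,\Q(p))\cap F^p\to0
\end{multline}
(see \cite{EV}). We denote the image of a cycle $\xi$ in the last term by $\cl(\xi)$. If $Y$ is projective, the last term is zero.

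\begin{dfn}\label{dfn:reg}
Let $X$ be smooth and projective. Let $\Hdg\subset H^n(X,\C)$ be the complex span of the rational classes of type $(n/2,n/2)$; it is zero for odd $n$. The regulator induces maps
\begin{align*}
\reg_0&\colon\ch^p(X,q)\to H^n(X,\C)/\bigl(F^p+\Hdg+H^n(X,\Q(p))\bigr),\\
r&\colon\ch^p(X,1)\to H^{2p-2}(X,\C)/\bigl(F^{p-1}+H^{2p-2}(X,\Q(p))\bigr).
\end{align*}
\end{dfn}
For $q=1$, both maps factor through the indecomposable part, and $r$ factors through $\reg_0$. For a surface and $p=2$, Poincar\'e duality identifies $r$ with the map in the introduction.

\subsection{Actions of finite groups}
Let $\rho$ be an irreducible complex representation of a finite group $G$. We indicate $\rho$-isotypic parts by a subscript. Let $\ve_\rho\in\Q[G]$ be the sum of the central idempotents of the distinct Galois conjugates of $\rho$.

\begin{lem}\label{lem:group}
Let $H$ be a rational mixed Hodge structure with an action of $G$.
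\begin{enumerate}
\item If $F^kH_{\C,\rho}=0$, then $\ve_\rho H\cap F^k=0$.
\item If $H$ has weights $\ge2k-1$ and $F^kH_{\C,\rho}=F^kH_{\C,\bar\rho}=0$, then $\ve_\rho H=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The isotypic components of a vector of $\ve_\rho H$ are conjugate under $\mathrm{Aut}(\C)$, so the vector is zero if its $\rho$-component is zero. This proves (i). In (ii), a Hodge type $(i,j)$ occurring in $\mathrm{Gr}^WH_{\C,\rho}$ has $i<k$, and also $j<k$ by complex conjugation. This contradicts $i+j\ge2k-1$. Thus $H_{\C,\rho}=0$.
\end{proof}

\subsection{A relative setting}
Let $\pi\colon\cX\to T$ be a smooth projective morphism to a smooth connected variety, with an action of $G$ over $T$. Put $\ve=\ve_\rho$, and assume that $\ve R^j\pi_*\Q=0$ for $j\ne n$. Put $V=\ve R^n\pi_*\Q$. The Leray spectral sequence gives
\begin{equation}\label{eq:Leray}
\ve H^n(\cX,\Q)=H^0(T,V),\qquad \ve H^{n+1}(\cX,\Q)=H^1(T,V).
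\end{equation}
For even $n$, let $V_{\Hdg}\subset V$ be the local system of those local sections which have type $(n/2,n/2)$ at every point. Since $V$ is polarizable and has an integral structure, $V_{\Hdg}$ is a direct summand with finite monodromy.

\begin{lem}\label{lem:relative}
Let $\xi\in\ve\ch^p(\cX,q)$, and let $\xi_t$ be its restriction to the fiber over $t\in T$.
\begin{enumerate}
\item If $\cl(\xi)=0$, then for every $t$ the regulator of $\xi_t$ is represented by the restriction of a class in $\ve H^n(\cX,\C)$.
\item Let $q=1$. Either $r(\xi_t)\ne0$ for very general $t$, or $\cl(\xi)\in H^1(T,V_{\Hdg}(p))$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from \eqref{eq:DB}. For (ii), lift the normal function of $\xi$ to a holomorphic section $\tilde\nu$ of $(V\otimes\sO^{\mathrm{an}})/F^p$ on the universal covering $\widetilde T$. The class $\cl(\xi)\in H^1(T,V(p))$ is represented, up to sign, by the cocycle $\gamma\mapsto\gamma\tilde\nu-\tilde\nu$.

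For each of the countably many sections $v$ of $V(p)$ on $\widetilde T$, the condition $\tilde\nu-v\in F^{p-1}$ defines a closed analytic subset. If all of these subsets are proper, we are in the first case. Otherwise we may change the lift so that $\tilde\nu\in F^{p-1}$ everywhere. The values of the cocycle are then rational sections lying in $F^{p-1}$ everywhere. As $n=2p-2$, they belong to $V_{\Hdg}(p)$.
\end{proof}

\section{The family of coverings}\label{sec:family}
\subsection{Galois coverings over a base}
A \emph{base of codimension $c$} is a smooth connected affine variety $T$ with a morphism $a\colon T\to M$ whose differential has constant rank $m-3-c$. We regard $a$ as $m$ disjoint sections $a_1,\dots,a_m$ of $\P^1\times T\to T$, the first three being $0,1,\infty$.

A \emph{Galois covering over $T$} with group $G$ is the normalization $f\colon\cC\to\P^1\times T$ of $\P^1\times T$ in a $G$-torsor over the complement of the sections. It may be disconnected. By Abhyankar's lemma, $\cC$ is smooth and projective over $T$, and the reduced inverse image of each section is \'etale over $T$. For an irreducible representation $\rho$ of $G$, let $e(\rho)$ be the least integer $u$ such that
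\[
H^0\bigl(\P^1\times\{t\},(f_*\sO_\cC)_\rho(u)\bigr)\ne0\quad\text{for some }t\in T.
\]
We use the same notation for a single covering.

Given Galois coverings $f_i\colon\cC_i\to\P^1\times T$ with groups $G_i$ $(1\le i\le n)$, we put
\[
G=\prod_iG_i,\qquad f\colon\cX=\cC_1\times_T\dots\times_T\cC_n\longrightarrow\cP=(\P^1)^n\times T.
\]
Let $U\subset\cP$ be the open set on which the coordinates $x_1,\dots,x_n$ and the points $a_1,\dots,a_m$ are all distinct, and put $\cU=f^{-1}(U)$. If $n=2b$, let $\cZ\subset\cX$ be the inverse image of the locus where $x_1,\dots,x_n$ can be grouped into $b$ equal pairs. For $\rho=\rho_1\boxtimes\dots\boxtimes\rho_n$, put
\[
e_{\min}(\rho)=\min_i\min\{e(\rho_i),e(\bar\rho_i)\}.
\]

\subsection{Logarithmic forms}
Put $\mu=m+n$. Let $P=(\P^1)^{\mu-3}$ have coordinates $z_4,\dots,z_\mu$, and set $(z_1,z_2,z_3)=(0,1,\infty)$. Let $B\subset P$ be the reduced divisor $\bigcup_{i<j}\{z_i=z_j\}$. It does not have normal crossings. Let $\sT$ be the sheaf of vector fields on $P$ tangent to $B$.

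We use Saito's criterion \cite{Saito}: if $\dim P$ vector fields are tangent to $B$ and their determinant is a reduced equation of $B$, then they form a basis of $\sT$. The next lemma is a global form of the freeness of the braid arrangement.

\begin{lem}\label{lem:free}
We have $\sT\simeq\sO(-1,\dots,-1)^{\oplus(\mu-3)}$. On the open set $(\P^1)^n\times M\subset P$, the projection from $\sT$ to the pull-back of $T_M$ is surjective.
\end{lem}
\begin{proof}
Let $\varpi\colon\P^1\times P\to P$ be the projection and $\Xi$ the sum of the graphs of $z_1,\dots,z_\mu$. Put $\mathfrak g=H^0(\P^1,T_{\P^1})\otimes\sO_P$ and
\[
\sT'=R^1\varpi_*\bigl(T_{\P^1}(-\Xi)\bigr)=\varpi_*(T_{\P^1}|_\Xi)/\mathfrak g.
\]
Since $\sO(\Xi)=\sO(\mu)\boxtimes\sO(1,\dots,1)$, we have $\sT'\simeq\sO(-1,\dots,-1)^{\oplus(\mu-3)}$. Evaluation at the points $z_i$ defines
\[
\theta\colon\sT'\longrightarrow\Bigl(\bigoplus_{i=1}^\mu z_i^*T_{\P^1}\Bigr)\Big/\mathfrak g=T_P,
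\]
which is an isomorphism outside $B$. Along $\{z_i=z_j\}$, the $i$th and $j$th values agree. So the image of $\theta$ lies in $\sT$, and $\det\theta$ vanishes along $B$. Both $\dv(\det\theta)$ and $B$ have degree $\mu-1$ in each variable, hence they are equal. Saito's criterion gives $\sT'\simeq\sT$.

At a point lying over $D\in M$, the projection to $T_M$ is the map $H^1(T_{\P^1}(-\Xi))\to H^1(T_{\P^1}(-D))$, which is surjective.
\end{proof}

Let $\sA^1_M$ be the dual of $\sT$ on $(\P^1)^n\times M$. It contains $\Omega^1_M$ as a subbundle, and it contains $d\log w$ for every cross ratio $w$ of the points $z_i$. Its exterior algebra is stable under $d$, because $\sT$ is stable under the Lie bracket.

For a base $T$ of codimension $c$, we define a vector bundle on $\cP$ by
\[
\sA^1=\bigl(\sA^1_M\oplus\Omega^1_T\bigr)/\Omega^1_M,\qquad \sA^i=\textstyle\bigwedge^i\sA^1,
\]
where all three sheaves are pulled back to $\cP$. On $U$ it coincides with $\Omega^1_U$. Thus $\sA^\bullet$ is a complex of rational forms on $\cP$.

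\begin{lem}\label{lem:koszul}
Let $E_1,\dots,E_n$ be vector bundles on $\P^1\times T$, and put $E=E_1\boxtimes\dots\boxtimes E_n$. Let $\nu\ge0$ and $0\le s\le n$. Suppose that $E_1(\nu+c),\dots,E_s(\nu+c)$ have no non-zero sections on any fiber. Then
\[
H^j(\cP,\sA^i\otimes E)=0\qquad(j<s,\ i+j\le\nu).
\]
\end{lem}
\begin{proof}
Since $T$ is affine, it suffices to prove the vanishing on the fiber over each $t\in T$. The kernel $W$ of $\Omega^1_{M,a(t)}\to\Omega^1_{T,t}$ has dimension $c$. By Lemma \ref{lem:free}, the restriction of $\sA^1$ to the fiber is the sum of a trivial bundle and a bundle $\sQ$ with
\[
0\to W\otimes\sO\to\sE\to\sQ\to0,\qquad\sE=\sO(1,\dots,1)^{\oplus(\mu-3)}.
\]
Hence it is enough to treat $\bigwedge^i\sQ$ in place of $\sA^i$. The complex
\begin{multline*}
0\to\textstyle\bigwedge^i\sQ\otimes\bigwedge^cW\to\bigwedge^{i+c}\sE\to\bigwedge^{i+c+1}\sE\otimes W^\vee\\
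\to\textstyle\bigwedge^{i+c+2}\sE\otimes\mathrm{Sym}^2W^\vee\to\cdots
\end{multline*}
is exact. Indeed, after a local splitting $\sE\simeq(W\otimes\sO)\oplus\sQ$, this says that the Koszul complex $\bigwedge W\otimes\mathrm{Sym}\,W^\vee$ has cohomology $\bigwedge^cW$.

It therefore suffices to show that $H^{j-l}(\bigwedge^{i+c+l}\sE\otimes E)=0$ for $0\le l\le j$. This bundle is a sum of copies of $E_1(u)\boxtimes\dots\boxtimes E_n(u)$ with $u=i+c+l\le\nu+c$. The first $s$ factors have no $H^0$, so by the K\"unneth formula there is no cohomology in degrees less than $s$.
\end{proof}

\section{A vanishing theorem}\label{sec:vanish}
We keep the notation of Section \ref{sec:family}, and use Deligne's mixed Hodge structures \cite{Deligne}.

\subsection{The open stratum}
\begin{lem}\label{lem:compare}
The sheaves $f^*\sA^\bullet$ form a $G$-stable complex of rational forms on $\cX$. The image of
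\[
\HH^\nu(\cX,f^*\sA^{\ge k})\to\HH^\nu(\cU,\Omega^\bullet_\cU)=H^\nu(\cU,\C)
\]
contains $F^kH^\nu(\cU,\C)$.
\end{lem}
\begin{proof}
Put $\widetilde\cP=T\times_{\overline M_{0,m}}\overline M_{0,m+n}$. This variety is smooth, it is proper and birational over $\cP$, and $\widetilde\cP\setminus U$ is a normal crossing divisor. Near each point of $\overline M_{0,m+n}$ there are coordinates which are cross ratios, such that the boundary is defined by the product of some of them (see \cite[\S2]{Brown}). So $\Omega^1_{\widetilde\cP}(\log)$ is generated by $\Omega^1_T$ and the forms $d\log w$, with $w$ a cross ratio. These are sections of $\sA^1$. Hence $\Omega^1_{\widetilde\cP}(\log)$ is contained in the pull-back of $\sA^1$.

By Abhyankar's lemma, the normalization of $\widetilde\cP$ in $\cU$ is toroidal over $\widetilde\cP$. Let $\widetilde\cX$ be a toroidal resolution of it \cite{KKMS}. Then $\Omega^1_{\widetilde\cX}(\log)$ is the pull-back of $\Omega^1_{\widetilde\cP}(\log)$. Since $\cX$ is the normalization of $\cP$ in $\cU$, there is a proper birational morphism $\tau\colon\widetilde\cX\to\cX$, and we obtain
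\[
\Omega^\bullet_{\widetilde\cX}(\log)\subset\tau^*f^*\sA^\bullet.
\]
The right-hand side contains $\Omega^1_{\widetilde\cX}$, so it is stable under $d$. Since $\cX$ is smooth, $R\tau_*\sO_{\widetilde\cX}=\sO_\cX$. Thus $f^*\sA^\bullet=\tau_*\tau^*f^*\sA^\bullet$ is a complex, and
\[
\HH^\nu(\widetilde\cX,\tau^*f^*\sA^{\ge k})=\HH^\nu(\cX,f^*\sA^{\ge k}).
\]
Choose a smooth compactification of $\widetilde\cX$ in which the complement of $\cU$ has normal crossings. A class in $F^kH^\nu(\cU,\C)$ comes from the hypercohomology of $\Omega^{\ge k}(\log)$ on this compactification. Restricting it to $\widetilde\cX$ proves the lemma.
\end{proof}

\begin{prop}\label{prop:open}
Let $0\le s\le n$, and let $\rho_i$ be irreducible representations of $G_i$ with $e(\rho_i)>\nu+c$ $(1\le i\le s)$. For $k>\nu-s$, the representation $\rho_1\boxtimes\dots\boxtimes\rho_s$ of $G_1\times\dots\times G_s$ does not occur in $F^kH^\nu(\cU,\C)$.
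\end{prop}
\begin{proof}
By Lemma \ref{lem:compare}, it suffices to show that it does not occur in $H^j(\cX,f^*\sA^i)$ for $i\ge k$ and $i+j=\nu$. The corresponding isotypic part is $H^j(\cP,\sA^i\otimes E)$, where $E_l=(f_{l*}\sO)_{\rho_l}$ for $l\le s$ and $E_l=f_{l*}\sO$ for $l>s$. Since $j\le\nu-k<s$, it vanishes by Lemma \ref{lem:koszul}.
\end{proof}

\subsection{The other strata}
\begin{thm}\label{thm:vanish}
Let $\rho=\rho_1\boxtimes\dots\boxtimes\rho_n$, and suppose that $e(\rho_i)>\nu+c$ for all $i$.
\begin{enumerate}
\item $F^kH^\nu(\cX,\C)_\rho=0$ for $k>\nu-n+\lfloor n/2\rfloor$.
\item If $n=2b$, then $F^kH^\nu(\cX\setminus\cZ,\C)_\rho=0$ for $k\ge\nu-b$.
\end{enumerate}
\end{thm}
\begin{proof}
Stratify $\cP$ according to the coincidences among $x_1,\dots,x_n,a_1,\dots,a_m$. On a stratum, some of the $x_i$ are equal to points $a_j$, and the others fall into $l$ classes of equal coordinates. Suppose that $s$ of these classes have one element, and put $\beta=l-s$. The stratum has codimension $\gamma=n-l$.

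Let $\Sigma$ be its reduced inverse image in $\cX$. Each class defines a Galois covering over $T$, namely the normalized fiber product over $\P^1\times T$ of the corresponding $\cC_i$. The coordinates equal to points $a_j$ define a finite \'etale covering $T'\to T$. Over each component of $T'$, the variety $\Sigma$ is the open set $\cU$ attached to these $l$ coverings. In particular $\Sigma$ is smooth. Applying Proposition \ref{prop:open} to the $s$ classes with one element, we get
\[
F^{k-\gamma}H^{\nu-2\gamma}(\Sigma,\C)_\rho=0\qquad\text{if }k-\gamma>\nu-2\gamma-s,
\]
that is, if $k>\nu-n+\beta$.

Now add the strata one at a time, in order of increasing codimension. The Gysin sequences are $G$-equivariant exact sequences of mixed Hodge structures, in which $\Sigma$ contributes $H^{\nu-2\gamma}(\Sigma)(-\gamma)$ to $H^\nu$. The functor $F^k(-)_\rho$ is exact. Since $\beta\le\lfloor n/2\rfloor$, we obtain (i). If $n=2b$, the strata with $\beta=b$ lie in $\cZ$. So $\beta\le b-1$ on $\cX\setminus\cZ$, which gives (ii).
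\end{proof}

\section{Computation of the regulator}\label{sec:reg}
In this section, the coverings have connected fibers, all $\rho_i$ are non-trivial, and $\ve=\ve_\rho$. Then $\ve R^j\pi_*\Q=0$ for $j\ne n$, so \eqref{eq:Leray} and Lemma \ref{lem:relative} apply.

\subsection{Cycles on the total space}
Parts (ii) and (iii) below say that Beilinson's Hodge conjecture holds for $\ve H^{n+1}(\cX,\Q(p))$ with $2p>n+1$, over every base of codimension $c$.

\begin{thm}\label{thm:total}
Let $T$ be a base of codimension $c$.
\begin{enumerate}
\item Suppose $e_{\min}(\rho)\ge c+n+1$. If $n$ is odd, then $\ve H^n(\cX,\Q)=0$. If $n=2b$, then $\ve H^n(\cX,\Q(b))$ is spanned by the classes $\ve[\cZ_j]$ of the components of $\cZ$, and
\[
\cl\colon\ve\Lambda(\cZ)\to\ve H^{n+1}(\cX,\Q(b+1))
\]
is injective.
\item Suppose $e_{\min}(\rho)\ge c+n+2$ and $2p\ge n+3$. Then $\ve H^{n+1}(\cX,\Q(p))$ has no non-zero Hodge class.
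\item Suppose $e_{\min}(\rho)\ge c+n+2$ and $n=2b$. Then every Hodge class in $\ve H^{n+1}(\cX,\Q(b+1))$ comes from $\ve\Lambda(\cZ)$.
\end{enumerate}
\end{thm}
\begin{proof}
The group $H^n$ of a smooth variety has weights $\ge n$. Apply Theorem \ref{thm:vanish} to $\rho$ and $\bar\rho$ with $\nu=n$ and $k=\lceil n/2\rceil$. By Lemma \ref{lem:group} (ii), we get $\ve H^n(\cX)=0$ for odd $n$, and $\ve H^n(\cX\setminus\cZ)=0$ for even $n$. In the even case, $\ve H^n_\cZ(\cX)\to\ve H^n(\cX)$ is therefore surjective, and
\begin{equation}\label{eq:loc}
0\to\ve H^{n+1}_\cZ(\cX)\to\ve H^{n+1}(\cX)\to\ve H^{n+1}(\cX\setminus\cZ)
\end{equation}
is exact. Together with Lemma \ref{lem:support}, this proves (i).

Now take $\nu=n+1$. If $2p\ge n+3$, then $p>1+\lfloor n/2\rfloor$, so (ii) follows from Theorem \ref{thm:vanish} (i) and Lemma \ref{lem:group} (i). In the same way, Theorem \ref{thm:vanish} (ii) shows that $\ve H^{n+1}(\cX\setminus\cZ,\Q(b+1))$ has no non-zero Hodge class. By \eqref{eq:loc}, a Hodge class on $\cX$ thus lifts uniquely to $\ve H^{n+1}_\cZ(\cX,\Q(b+1))$. The lift is a Hodge class by strictness, and Lemma \ref{lem:support} gives (iii).
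\end{proof}

\begin{prop}\label{prop:dichotomy}
Suppose $n=2b$ and $e_{\min}(\rho)\ge c+n+1$. Let $\xi\in\ve\ch^{b+1}(\cX,1)$. Either $r(\xi_t)\ne0$ for very general $t$, or the following hold for every $t\in T$.
\begin{enumerate}
\item The regulator of $\xi_t$ is represented by a complex linear combination of the restrictions of the classes $\ve[\cZ_j]$.
\item If $\xi$ comes from $\lambda\in\ve K(\cZ)$, then $\lambda_t=0$ in $\Lambda(\cZ_t)$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:relative} (ii), we may assume that $\cl(\xi)\in H^1(T,V_{\Hdg}(b+1))$. After replacing $T$ by a finite \'etale covering, $V_{\Hdg}$ is constant. By \eqref{eq:Leray} and Theorem \ref{thm:total} (i), its space of sections is $\ve H^n(\cX,\Q)$. Thus $\cl(\xi)$ lies in the image of the cup product
\[
H^1(T,\Q(1))\otimes\ve H^n(\cX,\Q(b))\to\ve H^{n+1}(\cX,\Q(b+1)).
\]
This morphism of mixed Hodge structures is injective, because $V_{\Hdg}$ is a direct summand of $V$. So the preimage of $\cl(\xi)$ is a Hodge class, and it has the form $\sum_jd\log w_j\otimes\ve[\cZ_j]$ with $w_j\in\sO(T)^\times\otimes\Q$.

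Put $\delta=\ve\sum_j(\cZ_j,w_j)\in\ve K(\cZ)$. Then $\cl(\xi-\delta)=0$, and the functions occurring in $\delta_t$ are constant. Now (i) follows from Lemma \ref{lem:relative} (i) and Theorem \ref{thm:total} (i). In (ii), Theorem \ref{thm:total} (i) gives $\lambda=\delta$ in $\Lambda(\cZ)$.
\end{proof}

\subsection{Cycles on a fiber}
Let $C_i\to\P^1$ be connected Galois coverings with groups $G_i$, unramified outside $D$. Define $X$ and $Z$ as in the introduction.

\begin{thm}\label{thm:galois}
Theorem \ref{intro:main} holds with $\ve_\rho$ in place of $\ve$, and $e_{\min}(\rho)$ in place of the numbers $e(f_i)$.
\end{thm}
\begin{proof}
\emph{The upper bound.} Let $\xi_0\in\ve\ch^p(X,q)$. The set $D$, the coverings and $\xi_0$ are defined over a smooth finitely generated $\overline\Q$-algebra $R\subset\C$. Put $T=\operatorname{Spec}(R\otimes_{\overline\Q}\C)$. We obtain $\cX\to T$ and $\xi\in\ve\ch^p(\cX,q)$, whose fibers at the tautological point $t_0\in T$ are $X$ and $\xi_0$. The image of $T\to M$ has codimension $c(D)$. After localizing $R$, we may assume that $T$ is a base of codimension $c(D)$. By semicontinuity, we may also assume that $e_{\min}(\rho)\ge c(D)+n+2$ over $T$.

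If $q\ge2$, then $\cl(\xi)=0$ by Theorem \ref{thm:total} (ii), and we put $\lambda=0$. If $q=1$, then by Theorem \ref{thm:total} (iii) there is $\lambda\in\ve K(\cZ)$ with $\cl(\xi-\lambda)=0$. In both cases, Lemma \ref{lem:relative} (i) and Theorem \ref{thm:total} (i) give
\[
\reg_0(\xi_0)=\reg_0(\lambda_{t_0}).
\]

\emph{The lower bound.} Let $T_0\subset M$ be irreducible of codimension $c$, defined over a countable algebraically closed field $k_0\subset\C$. Let $D\in T_0$ be generic over $k_0$. Then $c(D)\le c$, so the upper bound applies.

The coverings unramified outside $D$, and the elements of $\Lambda(Z)$, are defined over the algebraic closure of $k_0(D)$. Indeed, the functions in question are units on $Z^\circ$, and the group of units modulo constants does not change under extension of an algebraically closed field. Thus a non-zero element of $\ve\Lambda(Z)$ is the fiber of some $\lambda\in\ve K(\cZ)$, over a base $T$ of codimension $c$ which is \'etale over $T_0$, with everything defined over $k_0$. We may assume that the bound on $e_{\min}(\rho)$ holds over $T$. By Proposition \ref{prop:dichotomy} (ii), $r(\lambda_t)\ne0$ for very general $t\in T$.

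There are only countably many such data $(T,\cX,\lambda)$. If $D$ avoids the images in $T_0$ of all their exceptional sets, then $r$ is injective on $\ve\Lambda(Z)$.

\emph{Indecomposability.} For arbitrary $D$, let $T_0$ be its Zariski closure over $\overline\Q$. An automorphism of $\C$ over $\overline\Q$ takes $D$ to a very general point of $T_0$. It preserves $\ve$, $e_{\min}(\rho)$, $\Lambda(Z)$ and the indecomposable part. So the injectivity of $\ve\Lambda(Z)\to\ch^p(X,1)_{\ind}$ follows from the lower bound.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}
\subsection{Arbitrary coverings}
\begin{proof}[Proof of Theorem \ref{intro:main}]
Let $f_i'\colon C'_i\to\P^1$ be the Galois closure of $f_i$, with group $G_i$, and write $C_i=C'_i/H_i$. Let $\rho_i$ be a non-trivial irreducible representation with $\rho_i^{H_i}\ne0$. Writing $(f'_{i*}\sO)_{\rho_i}=E\otimes\rho_i$, we see that $E\otimes\rho_i^{H_i}$ is a direct summand of $f_{i*}\sO/\sO$. Hence $e(\rho_i)\ge e(f_i)$, and the same holds for $\bar\rho_i$.

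Let $g\colon X'=\prod C_i'\to X$ be the projection. Then $g^*$ maps $\ve\ch^p(X,q)$ into the sum of the groups $\ve_\rho\ch^p(X',q)$, where $\rho$ is a product of representations as above. The maps $g^*$, $g_*$ and $\ve$ commute with the regulators, and they preserve cycles supported over the diagonals. Since $g_*g^*=\deg g$, the theorem follows from Theorem \ref{thm:galois}.
\end{proof}

\begin{rmk}
The motive of $C_i$ is the sum of the motive of $\P^1$ and the image of $1-f_i^*f_{i*}/\deg f_i$. Applying Theorem \ref{intro:main} to partial products therefore determines $\reg_0$ on the whole group $\ch^p(X,q)$, for a product $X$ of any number of coverings with $e(f_i)\ge c(D)+2p-q+1$.
\end{rmk}

\subsection{Cyclic coverings of $\P^1\times\P^1$}
\begin{thm}\label{thm:cyclic}
The conclusion of Theorem \ref{intro:cyclic} holds whenever, for each divisor $d>1$ of $N$, there is $k\in(\Z/d\Z)^\times$ such that
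\begin{equation}\label{eq:cond}
\sum_i\Bigl\langle\pm\frac{kA_i}{d}\Bigr\rangle\ge4,\qquad\sum_i\Bigl\langle\pm\frac{kB_i}{d}\Bigr\rangle\ge4\qquad\text{for both signs.}
\end{equation}
This condition follows from the hypothesis of Theorem \ref{intro:cyclic}.
\end{thm}
\begin{proof}
We begin with the last assertion. Let $I$ be the set of $i$ with $A_i$ prime to $N$. Put $\zeta_d=e^{2\pi\sqrt{-1}/d}$, and let $\alpha_k$ be the mean of $|1-\zeta_d^{kA_i}|$ over $i\in I$. Define $\beta_k$ in the same way from the $B_i$. The norm of $1-\zeta_d$ is a non-zero integer. By the inequality of arithmetic and geometric means, $\prod_k\alpha_k\ge1$ and $\prod_k\beta_k\ge1$, where $k$ runs over $(\Z/d\Z)^\times$. So $\alpha_k\beta_k\ge1$ for some $k$. Both factors are at most $2$, hence both are at least $1/2$. For this $k$,
\[
\sum_i\Bigl\langle\pm\frac{kA_i}{d}\Bigr\rangle\ge\frac1{2\pi}\sum_{i\in I}|1-\zeta_d^{kA_i}|\ge\frac{38}{4\pi}>3,
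\]
and likewise for the $B_i$. These sums are integers, so \eqref{eq:cond} holds.

Now assume \eqref{eq:cond}. Let $C_1$ and $C_2$ be the smooth models of
\[
u^N=\prod_i(x-a_i)^{A_i},\qquad v^N=\prod_i(y-a_i)^{B_i}.
\]
They are connected by \eqref{eq:cond}, and $G=\mu_N\times\mu_N$ acts on $X=C_1\times C_2$. The surface $S$ is birational to the quotient of $X$ by $G_0=\{(\zeta,\zeta^{-1})\}$. Blowing up a point adds only decomposable cycles and Hodge classes. So pull-back and push-forward identify the image of $r$ for $S$ with the $G_0$-invariant part of the image of $r$ for $X$.

The characters trivial on $G_0$ are the characters $\chi\boxtimes\chi$. The trivial one contributes only Hodge classes to $H^2(X)$. The others form one Galois orbit for each $d\mid N$ with $d>1$, where $d$ is the order of $\chi$. Let $\ve_d$ be the corresponding idempotent. The eigensheaves of order $d$ for $C_1$ are the line bundles $\sO(-\sum_i\langle kA_i/d\rangle)$, and similarly for $C_2$. By \eqref{eq:cond}, Theorem \ref{thm:galois} applies with $c=0$ and $n=2$. It remains to show that $\ve_d\Lambda(Z)$ has dimension $m_d$ over $\ve_d\Q[G]\simeq\Q(\zeta_d)$.

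Let $\widetilde Z$ be the normalization of $Z$. Then $\Lambda(Z)$ is the space of principal $\Q$-divisors on $\widetilde Z$ whose push-forward to $X$ is zero. Such a divisor lies over $D$. As $G$-sets, the fiber of $\widetilde Z$ over $a_i$ and the fiber of $X$ over $(a_i,a_i)$ are
\[
G/\langle(\zeta_N^{A_i},\zeta_N^{B_i})\rangle\qquad\text{and}\qquad G/\bigl(\langle\zeta_N^{A_i}\rangle\times\langle\zeta_N^{B_i}\rangle\bigr),
\]
where the brackets here denote generated subgroups. The character $\chi\boxtimes\chi$ occurs in the first if and only if $d\mid A_i+B_i$. It occurs in the second if and only if $d$ divides both $A_i$ and $B_i$. The multiplicities are at most one. Choose $P_i\in\widetilde Z$ over $a_i$. It follows that $\ve_d\Lambda(Z)$ is the space of principal divisors in
\[
\bigoplus_{i\in Q_d}\Q(\zeta_d)\cdot\ve_d[P_i].
\]

The $\ve_d$-part of the cohomology of $\widetilde Z$ is that of the smooth, possibly disconnected, curve
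\[
Y\colon\ w^d=\prod_{i\in R_d}(x-a_i)^{A_i+B_i}.
\]
If $R_d=\emptyset$, then $Y$ consists of $d$ copies of $\P^1$. Having degree zero on each copy is one non-trivial linear condition, so the dimension is $|Q_d|-1$. If $R_d\ne\emptyset$, then $\ve_dH^0(Y)=0$ and $\ve_dH^1(Y)$ has dimension $|R_d|-2$ over $\Q(\zeta_d)$. For $|R_d|=2$, all the above divisors are thus principal.

Finally, let $|R_d|\ge3$, so that the $\ve_d$-part of the Jacobian of $Y$ is non-zero. We may assume that the $a_i$ are algebraically independent. The images in $Y$ of the points $P_i$ $(i\in Q_d)$ are then independent generic points over a field of definition of $Y$. A relation with a non-zero coefficient at $P_i$ would persist when $P_i$ alone moves in its component. This would give $\ve_d([P]-[P'])=0$ in the Jacobian for all $P,P'$ in that component, and hence in every component, by the action of $G$. This is a contradiction, so the dimension is $0$.
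\end{proof}

\begin{proof}[Proof of Corollary \ref{intro:NS}]
After a change of coordinate, \eqref{eq:NS} has the form \eqref{eq:S}. The pairs $(A_i,B_i)$ at $\lambda_1$, $\lambda_2$, $a_j$ and $\infty$ are
\[
(A,0),\qquad(0,-A),\qquad(A,-A),\qquad(-(h+1)A,(h+1)A).
\]
For every $d>1$, there is an integer prime to $d$ in $[d/6,d/2]$: take $1$ for $d=2$, and otherwise one of $(d-1)/2$, $d/2-1$ and $d/2-2$. Choose $k$ so that $kA$ is congruent to it. The sums in \eqref{eq:cond} are then at least $(h+1)/6>3$.

We have $|R_d|=2$. Moreover $|Q_d|=h$ if $d\mid h+1$, and $|Q_d|=h+1$ otherwise. Summing $\varphi(d)|Q_d|$ over $d$ gives the formula.
\end{proof}

\subsection{Hyperelliptic curves}
Let $C\colon y^2=\prod_{i=1}^{2g+2}(x-a_i)$, with hyperelliptic involution $\iota$. On $C^n$, we have $\ve=\bigotimes(1-\iota)/2$.

\begin{thm}\label{thm:hyp}
Let $b\ge1$. If the field of moduli of $C$ has transcendence degree $\ge g+2b$, then $r(\ve\ch^{b+1}(C^{2b},1))=r(\ve\Lambda(Z))$. For a very general member of an irreducible family with at least $g+2b$ moduli, this space has dimension
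\[
(2b-1)!!\,\Bigl(b(2g+1)+\frac{b(b-1)}3\Bigr).
\]
\end{thm}
\begin{proof}
We have $e(f)=g+1$ and $c(D)\le(2g-1)-(g+2b)$, so Theorem \ref{intro:main} applies. We compute $\ve\Lambda(Z)$.

Each of the $(2b-1)!!$ pairings $\sigma$ of the coordinates defines a diagonal $\Delta_\sigma\simeq C^b$. The components of $Z$ are the translates of the $\Delta_\sigma$ under $\mu_2^{2b}$. The stabilizer of $\Delta_\sigma$ is $\mu_2^b$, and the character defining $\ve$ is trivial on it. So an element of $\ve\Lambda(Z)$ can be written uniquely as $\ve\sum_\sigma(\Delta_\sigma,u_\sigma)$, where $u_\sigma\in(\C(x_1,\dots,x_b)^\times/\C^\times)\otimes\Q$. The cycle condition involves three kinds of prime divisors on $(\P^1)^b$.
\begin{enumerate}
\item The inverse image of $\{x_k=a_i\}$ in $\Delta_\sigma$ is fixed by $\iota$ acting on a single coordinate. It is killed by $\ve$, and gives no condition.
\item The inverse image of $\{x_k=x_l\}$ gives $2\ve[Y]\ne0$, where $Y$ is the diagonal obtained by merging two pairs. Each such $Y$ arises from exactly three pairings, and the three coefficients must have sum zero.
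\item Over any other prime divisor, $Z$ is generically smooth, so the coefficient must be zero.
\end{enumerate}
For each $\sigma$, a $\Q$-divisor on $(\P^1)^b$ is principal if and only if its $b$ degrees vanish. These conditions determine $b$ of the coefficients of the first kind. Hence
\[
\dim\ve\Lambda(Z)=(2b-1)!!\,\Bigl(b(2g+2)-b+\frac23\binom b2\Bigr).\qedhere
\]
\end{proof}

For $b=1$, the complement of $H^1\otimes H^1$ in $H^2(C\times C)$ is spanned by Hodge classes, so we obtain Theorem \ref{intro:hyp} (i). If $\Delta$ is the diagonal and $\Delta'$ is the graph of $\iota$, the $2g+1$ cycles are
\begin{equation}\label{eq:basis}
\Bigl(\Delta,\frac{x-a_i}{x-a_1}\Bigr)-\Bigl(\Delta',\frac{x-a_i}{x-a_1}\Bigr)\qquad(2\le i\le2g+2).
\end{equation}

\subsection{Optimality}
\begin{thm}\label{thm:sharp}
Let $g\ge2$. The curves
\[
C\colon\ y^2=F(x)=v(x)^2-x,\qquad\deg v=g+1,
\]
form a family with $g+1$ moduli. For very general $v$, the rank of $r(\ch^2(C\times C,1))$ is at least $2g+2$.
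\end{thm}
\begin{proof}
\emph{Step 1: the family.} Assume that $v(0)\ne0$. The roots of $F$ are the squares of the roots of $v(s^2)-s$, and distinct roots have distinct squares. By Bertini's theorem, $F$ has simple roots for general $v$. Likewise, if $v_0$ is general subject to $v_0(1)=1$ and $v_0'(1)=1/2$, then $v_0^2-x$ has a double root at $1$ and all its other roots are simple.

Let $P=(0,v(0))$, and let $P'$ be the point at infinity where $y/v=1$. Put
\[
D_0=P-\iota P,\qquad D_\infty=P'-\iota P',\qquad\kappa=2g+1,\qquad\psi=\frac{y-v}{y+v}.
\]
From $(y-v)(y+v)=-x$, we get
\[
\dv(y-v)=P+gP'-(g+1)\iota P',\qquad\dv\psi=D_0+\kappa D_\infty.
\]
The triple $(C,P,P')$ determines $y-v$ up to a scalar, and $y-v$ determines $x$ and $v$. So the triples have $g+1$ moduli.

For fixed $C$, there are only finitely many pairs $(P,P')$ with $D_0+\kappa D_\infty\sim0$. Otherwise, multiplication by $-\kappa$ would preserve the curve $\{[Q-\iota Q]\mid Q\in C\}$ in the Jacobian. This curve is birational to $C$, so we would get a self-map of $C$ multiplying the $1$-forms by $-\kappa$. This is impossible for $g\ge2$. Thus the curves have $g+1$ moduli.

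Let $T$ be a connected Galois \'etale covering of a dense affine open set in the space of $v$, on which the roots $a_i$ of $F$ are defined. The Galois group permutes the roots transitively, since the variety $\{(v,s)\mid v(s^2)=s\}$ is irreducible. After shrinking, $T$ is a base of codimension $c=g-2$. As $e(f)=c+3$, Proposition \ref{prop:dichotomy} applies. In particular, the cycles \eqref{eq:basis} have independent images under $r$ for very general $t\in T$.

\emph{Step 2: an extra cycle.} The function $u=xF(x)^{2g}$ has order $1$ at $x=0$ and order $-\kappa^2$ at $x=\infty$. The Weierstrass points contribute nothing after applying $\ve$. Hence
\begin{align*}
2\dv\ve(\Delta,u)&=D_0\times D_0-\kappa^2D_\infty\times D_\infty\\
&=\dv\psi\times D_0-\kappa D_\infty\times\dv\psi .
\end{align*}
Therefore
\[
\xi=\ve(\Delta,u)-\tfrac12(C\times D_0,\psi)+\tfrac\kappa2(D_\infty\times C,\psi)
\]
defines an element of $\ve\ch^2(\cX,1)$. It suffices to show that $r(\xi_t-\lambda_t)\ne0$ for very general $t$, for each of the countably many cycles
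\[
\lambda=\ve\Bigl(\Delta,\prod_i(x-a_i)^{k_i}\Bigr)\qquad\Bigl(k_i\in\Q,\ \sum k_i=0\Bigr).
\]
Suppose this fails for some $\lambda$. By Proposition \ref{prop:dichotomy} (i), the real regulator of $\xi_t-\lambda_t$ in $H^{1,1}(C\times C,\R)$ is then a multiple of $\ve[\Delta]$ for every $t$.

Up to a fixed constant, the real regulator of $\sum(Z_j,g_j)$ pairs with a harmonic $(1,1)$-form $\eta$ to $\sum\int_{Z_j}\log|g_j|\,\eta$ (see \cite{Levine}). Take $\eta=pr_1^*\omega\wedge pr_2^*\bar\omega$, where $\omega=H(x)\,dx/y$ and $\deg H<g$. This form vanishes on the fibers of both projections. Now average over the points of $T$ above a given $v$. The contribution of $\lambda$ disappears, by transitivity and $\sum k_i=0$. We conclude that
\[
I(H)=\int_\C\log|u|\,\frac{|H|^2}{|F|}\,dA\Big/\int_\C\frac{|H|^2}{|F|}\,dA
\]
does not depend on $H\ne0$, where $dA$ is the area element.

\emph{Step 3: a degeneration.} Let $v$ tend to $v_0$, and let $a,a'$ be the two roots of $F$ which tend to $1$. We compare $H=1$ with $H=x-a$. In both cases, the integrals outside a fixed small disc around $1$ remain bounded.

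For $H=1$, the denominator tends to infinity. So $\limsup I(1)$ is at most the supremum of $\log|x(v_0^2-x)^{2g}|$ on the disc. The disc is arbitrarily small, hence $I(1)\to-\infty$.

For $H=x-a$, the density is at most a constant times $|x-a'|^{-1}$ on the disc. It is bounded in $L^{3/2}$ there, while $\log|u|$ is bounded in $L^3$. So the numerator is bounded. The denominator is bounded away from zero, hence $I(x-a)$ remains bounded. This contradicts Step 2.
\end{proof}

\end{document}
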